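\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\supp}{\operatorname{supp}}

\title{A short proof of rigidity for graph products of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Radcliffe's theorem that a graph product of finite directly indecomposable groups determines
its graph and its vertex groups. The method also applies to infinite graphs.
\end{abstract}

\section{Introduction}

Attach a nontrivial group to each vertex of a simple graph. The \emph{graph product} is the group generated by these
vertex groups, subject only to the requirement that groups at adjacent vertices commute. The construction is due to
Green \cite{Green}. It includes free products, direct products, and the right-angled Artin and Coxeter groups.

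One would like to recover the graph and the vertex groups from the product. Droms \cite{Droms} did this for infinite
cyclic vertex groups, and Green \cite{Green} for vertex groups of prime order. Radcliffe \cite[Theorem 5.4]{Radcliffe}
did it for all finite directly indecomposable vertex groups, the graph being finite. He matches the maximal finite
subgroups of two decompositions, computes meets and joins of conjugacy classes of finite subgroups, and reduces to a
special class of graphs by means of modular partitions. The same argument is used in \cite{CHMV}. For right-angled
Coxeter groups there are proofs which count vertices in intersections of maximal complete subgraphs
\cite{RadcliffeCox, CEPR}, and Castella \cite{Castella} has treated infinite rank. Other classes of vertex groups are
studied in \cite{GP, Genevois, EH}.

In this article we prove Radcliffe's theorem without maximal finite subgroups, meets and joins, quotient graphs or
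inclusion--exclusion. Given two decompositions of a group, we draw an arrow from a vertex $x$ of one to a vertex $y$ of
the other whenever $G_x$ projects nontrivially to $G_y$. Each strongly connected component of the resulting directed
graph has the same vertex groups on its two sides, and any bijection which respects these components is a graph
isomorphism. Two textbook results are assumed: finite subgroups of an amalgam are conjugate into a factor, and the
Krull--Schmidt theorem for finite groups. The latter is the case of complete graphs, so no proof can avoid it. The proof
ends with Theorem \ref{main}. A final section, not needed for that theorem, removes the assumption that the graphs are
finite.

Several ingredients are borrowed. Theorem \ref{support} is a form of Green's theorem on finite subgroups, and we include
its standard proof. Retractions and the Krull--Schmidt theorem are used in \cite{Radcliffe}, and the subtraction in
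Theorem \ref{blocks} is the counterpart of a passage to a quotient group in \cite[Theorem 5.3]{Radcliffe}. For cyclic
vertex groups, Laurence \cite{Laurence} and Gutierrez and Piggott \cite{GP} match each vertex with one in the cyclic
support of its image; in the finite case \cite{GP} obtains this by refining Radcliffe's argument. Passing to strongly
connected components is the usual way to put a matrix in block triangular form.

\section{Graph products and retractions}

Let $\Gamma$ be a simple graph with vertex set $V$, and let $G$ be the graph product of nontrivial groups $G_v$,
$v\in V$. For $A\subseteq V$, write $G(A)$ for the subgroup generated by the $G_a$ with $a\in A$. Call $A$
\emph{complete} if any two distinct elements of $A$ are adjacent.

Let $P$ be the graph product over the subgraph induced by $A$. The natural homomorphism $P\to G$ has image $G(A)$. It
also has a left inverse, since killing the vertex groups outside $A$ respects the defining relations of $G$. Hence
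$G(A)$ is a copy of $P$, and there is a \emph{retraction} $\rho_A\colon G\to G(A)$ which fixes $G_v$ pointwise for
$v\in A$ and kills $G_v$ for $v\notin A$. We abbreviate $\rho_{\{v\}}$ to $\rho_v$. When $A$ is complete, $G(A)$ is the
restricted direct product of the $G_a$, and the $\rho_a$ are its coordinate projections.

The \emph{support} of a subgroup $F\le G$ is
\[
\supp F=\{v\in V : \rho_v(F)\neq 1\}.
\]
Conjugate subgroups have the same support, inclusions of subgroups give inclusions of supports, and $\supp G(A)=A$.

\section{Supports of finite subgroups}

We use the fact that every finite subgroup of an amalgamated free product $H*_L K$ is conjugate to a subgroup of $H$ or
of $K$ \cite[\S I.4.3]{Serre}.

\begin{thm}\label{support}
If $F\le G$ is finite, then $\supp F$ is finite and complete, and $F$ is conjugate to a subgroup of $G(\supp F)$.
\end{thm}

\begin{proof}
Since $F$ is finite, there is a finite set $A$ such that $G(A)$ contains a conjugate of $F$. Choose $A$ minimal, and
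conjugate so that $F\le G(A)$. Suppose that $u,v\in A$ are distinct and not adjacent. Then no defining relation of
$G(A)$ involves both $G_u$ and $G_v$, so
\[
G(A)=G(A-\{u\})*_{G(A-\{u,v\})}G(A-\{v\}).
\]
Thus $F$ is conjugate into one of the two factors, contrary to minimality. So $A$ is complete, and $G(A)$ is the direct
product of the $G_a$. If $\rho_a(F)=1$ for some $a\in A$, then $F\le G(A-\{a\})$, again contrary to minimality.
Therefore $\supp F=A$.
\end{proof}

\section{Uniqueness of decompositions over finite graphs}\label{finite}

A group is \emph{directly indecomposable} if it is nontrivial and is not the direct product of two nontrivial groups.
The Krull--Schmidt theorem \cite[Chapter 6]{Rotman} states that, in any two factorizations of a finite group as a direct
product of such groups, each isomorphism type occurs equally often.

From now on $G$ has two graph product decompositions, over graphs $\Gamma$ and $\Delta$ with disjoint vertex sets $V$
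and $W$. (Two isomorphic graph products are put in this form by identifying them.) Every vertex group $G_x\le G$,
$x\in V\cup W$, is assumed finite and directly indecomposable. A complete set is always a subset of $V$ or of $W$, and
each retraction is formed in the decomposition to which its subscript belongs.

For vertices $x$ and $y$ of different graphs, draw an \emph{arrow} $x\to y$ if $\rho_y(G_x)\neq1$. If $A$ is a subset of
$V$ or of $W$, let $A'$ be the set of heads of arrows starting in $A$. This is the support of $G(A)$ in the other
decomposition. Since $G(A)$ is finite when $A$ is finite and complete, Theorem \ref{support} gives:
\begin{itemize}
\item[$(*)$] If $A$ is finite and complete, then so is $A'$, and $G(A)$ is conjugate to a subgroup of $G(A')$.
\end{itemize}
Say that $y$ is \emph{reachable} from $x$ if a path of zero or more arrows leads from $x$ to $y$. Mutual reachability is
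an equivalence relation on $V\cup W$, and we call its classes \emph{blocks}.

\begin{thm}\label{reach}
The vertices reachable from a finite complete set $A$ form a complete set in each of the two graphs.
\end{thm}

\begin{proof}
By $(*)$, the sets $A,A',A'',\dots$ are all complete, and $G(A)$ is conjugate to a subgroup of $G(A')$. Taking supports
in the decomposition to which $A$ belongs, we find that $A\subseteq A''$. Hence
\[
A\subseteq A''\subseteq A''''\subseteq\cdots\qquad\text{and}\qquad A'\subseteq A'''\subseteq\cdots.
\]
The union of each chain is complete, and these two unions are the sets in question.
\end{proof}

\begin{thm}\label{blocks}
Suppose that $\Gamma$ and $\Delta$ are finite. For each block $S$ there is a bijection $S\cap V\to S\cap W$ which
preserves the isomorphism types of the vertex groups.
\end{thm}

\begin{proof}
Let $R\supseteq S$ be the set of vertices reachable from some (equivalently, any) vertex of $S$. No arrow leaves $R$.
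No arrow leaves $R-S$ either, since a vertex of $R$ with an arrow into $S$ belongs to $S$.

Let $X$ be either $R$ or $R-S$. The sets $X\cap V$ and $X\cap W$ are complete by Theorem \ref{reach}. As no arrow leaves
$X$, it follows from $(*)$ that each of the finite groups
\[
G(X\cap V)=\prod_{v\in X\cap V}G_v\qquad\text{and}\qquad G(X\cap W)=\prod_{w\in X\cap W}G_w
\]
embeds in the other. So they are isomorphic, and by the Krull--Schmidt theorem each isomorphism type of vertex group
occurs equally often in $X\cap V$ and in $X\cap W$. Now subtract the count for $R-S$ from the count for $R$.
\end{proof}

\begin{thm}[Radcliffe]\label{main}
If $\Gamma$ and $\Delta$ are finite, then there is a graph isomorphism $\phi\colon\Gamma\to\Delta$ such that
$G_v\cong G_{\phi(v)}$ for every $v\in V$.
\end{thm}

\begin{proof}
Together, the bijections of Theorem \ref{blocks} give a bijection $\phi\colon V\to W$ which preserves isomorphism types
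and keeps each vertex in its block. If $u,v\in V$ are adjacent, then $\phi(u)$ and $\phi(v)$ are distinct vertices of
$\Delta$ reachable from the complete set $\{u,v\}$. They are adjacent by Theorem \ref{reach}. The same reasoning applies
to $\phi^{-1}$.
\end{proof}

\begin{remark}
Arrows can join different blocks. Take $G=\langle c\rangle\times(\langle a\rangle*\langle b\rangle)$, where $a,b,c$ have
order two, and let $x=ac$, $y=b$, $z=c$ generate the vertex groups of the second decomposition. The arrows are
$a\leftrightarrow x$, $b\leftrightarrow y$, $c\leftrightarrow z$, $a\to z$ and $x\to c$. For the block $S=\{a,x\}$ we
have $R-S=\{c,z\}$.
\end{remark}

\section{Infinite graphs}

We keep the notation of Section \ref{finite}. Finiteness of the graphs was used only in Theorem \ref{blocks}.

\begin{thm}
Theorems \ref{blocks} and \ref{main} hold for graphs of arbitrary cardinality.
\end{thm}

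\begin{proof}
It suffices to extend Theorem \ref{blocks}. Let $S$ be a block, and put $A=S\cap V$ and $B=S\cap W$. These sets are
complete by Theorem \ref{reach}. They are countable, because by $(*)$ only finitely many arrows start at each vertex.

\emph{The groups $G(A)$ and $G(B)$ are isomorphic.} Let $g\in G(A)$, and choose a finite $C\subseteq A$ with
$g\in G(C)$. By $(*)$, $g$ is conjugate to a product $h=\prod_{w\in C'}h_w$ with $h_w\in G_w$. A vertex $w\in C'-B$ is
reachable from $S$ but lies outside $S$, so it has no arrow into $A$. Since $A$ is complete, this gives
$\rho_A(h_w)=1$. Hence $\rho_A\rho_B(h)=\rho_A(h)$, and so $\rho_A\rho_B(g)$ is conjugate in $G(A)$ to $\rho_A(g)=g$.

Thus the endomorphism $\rho_A\rho_B$ of $G(A)$ maps each conjugacy class into itself. In particular it is injective. It
is also surjective, since conjugacy classes in a restricted direct product of finite groups are finite. By symmetry
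$\rho_B\rho_A$ is an automorphism of $G(B)$. Therefore $\rho_B$ maps $G(A)$ isomorphically onto $G(B)$.

\emph{The vertex groups agree.} Let $T$ be finite and directly indecomposable, and let $n$ be a positive integer. We
claim that at least $n$ of the groups $G_a$, $a\in A$, are isomorphic to $T$ if and only if $G(A)$ has a direct factor
isomorphic to $T^n$. The forward implication is clear. Conversely, suppose that $G(A)=N\times M$ with $N\cong T^n$.
Choose a finite $C\subseteq A$ with $N\le G(C)$. Then $G(C)=N\times(M\cap G(C))$, and the claim follows from the
Krull--Schmidt theorem for $G(C)$. The same criterion holds for $B$. So $T$ occurs in $A$ and in $B$ either the same
finite number of times, or countably infinitely often in both.
\end{proof}

\end{document}
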